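# Mass Conservation and Anomalous Tracer Dispersion in Correlated Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the spreading of a passive tracer in percolation porous media whose correlations decay with an exponent $0<\gamma<1$. The bounds hold for every steady incompressible flow and at every Péclet number. At the percolation threshold, an entropy sum rule forces a spread comparable to the distance travelled. Above the threshold, the spread grows at least as $t^{1-\gamma/2}$, and this exponent is attained in a rough channel. Both results exclude, at large scales, the Lévy walk previously fitted to this model.

---

A dye carried through a porous rock is pulled apart by the velocity differences between pores and smeared by molecular diffusion [1]. The balance between the two effects is set by the Péclet number ${\rm Pe}=U\ell/D_m$, where $U$ is the mean fluid velocity, $\ell$ the pore size, and $D_m$ the diffusivity. In a medium that is homogeneous on large scales, the dye eventually spreads about its mean position as $t^{1/2}$.

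Scaling arguments have long indicated that this law fails on a critical percolation cluster [2]. Makse, Andrade, and Stanley [3] simulated a tracer in Navier–Stokes flow through a $64\times64$ critical cluster with correlation exponent $\gamma=0.4$. They found straight runs, or "tubes," with a length distribution of exponent $\mu\simeq2.35$. They proposed a Lévy walk with typical displacement $t^{2-\mu/2}$, and attributed it to the correlations together with a broad distribution of velocities. Later simulations measured travel-time exponents on percolation networks [4].

For weak long-range disorder in the permeability or the retardation factor, perturbation theory predicts superdiffusion, with a spread $t^{1-\gamma/2}$ [5]. Rigorous superdiffusive results exist for weak Gaussian perturbations of a uniform flow [6] and for self-similar random drifts with a small exponent [7]. These works either expand in the disorder or take the velocity statistics as given. We know of none that covers the actual flow in a percolating pore space.

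Here we bound the dispersion without solving for the flow. A tracer that fills the pore space uniformly keeps doing so. If every particle advanced by nearly the same distance, the pore space would nearly coincide with its own translate, which a correlated or fractal medium does not. Related ideas link displacements to density fluctuations in single-file diffusion [8], in optimal transport [9], and in the study of hyperuniformity [10].

We first specify the medium, a correlated percolation model [11] on a periodic $L\times L$ lattice of unit cells ($\ell=1$). Let $\eta$ be a centered Gaussian field of unit variance with all the lattice symmetries. Its covariance $\Gamma$ and spectrum $S$ satisfy

$$
\Gamma(x)\asymp(1+|x|)^{-\gamma},\qquad S(k)\asymp(|k|+1/L)^{\gamma-2},\qquad 0<\gamma<1, \tag{1}
$$

and $\Gamma(x)$ converges as $L\to\infty$. The sign $\asymp$ means equality up to positive factors bounded uniformly in $L$. An example is the Fourier filter $S\propto(4-2\cos k_1-2\cos k_2+L^{-2})^{\gamma/2-1}$, for which $\Gamma$ is a positive mixture of random-walk kernels. Cell $x$ is open if $\eta(x)\ge-b$, which has probability $p$.

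The pore space $\Omega$ is the open cluster that winds around the sample in both directions. It has area $V$ and porosity $\phi=V/L^2$, and it exists with probability $\Pi$. We write $\mathbb E$ for the average over $\eta$, and an overbar for that average conditioned on $\Omega\ne\emptyset$. A given cell belongs to $\Omega$ with probability $\theta=\mathbb E\phi=\Pi\bar\phi$.

The sample is *at threshold* if $\varepsilon\le\Pi\le1-\varepsilon$ for a fixed $\varepsilon>0$. It is *above threshold* if $p<1$ is fixed and the limiting field on $\mathbb Z^2$ has an infinite open cluster. Constants $c,C>0$ may depend on $p$, $\varepsilon$, and the constants in Eq. (1), but never on $L$ or the flow.

The velocity $u$ is any steady divergence-free field tangent to the walls, with pore average $Ue_1$, $U>0$. This includes Navier–Stokes flow at any Reynolds number. The tracer position $X_t$ starts uniformly in $\Omega$, is convected by $u$, diffuses with any $D_m>0$, and is reflected at the walls. Brackets denote the average over tracers in one sample.

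A constant concentration solves the convection–diffusion equation, so $X_t$ is uniform in $\Omega$ at all times. The wall normal integrates to zero, so the unwrapped displacement has mean $Ute_1$. We measure time by the distance $r=Ut$ and study the deviation $Y=X_t-X_0-re_1$ through

$$
\sigma_q(r)=\Big(\overline{\langle|Y|^q\rangle}\Big)^{1/q},\qquad M(r)=\overline{\langle\min(|Y|^2/r^2,\,8)\rangle}. \tag{2}
$$

The truncation prevents rare particles from dominating $M$. We prove four statements.

**(i)** Every ensemble of pore spaces made of unit cells, and symmetric under exchange of the axes, obeys the sum rule

$$
\int_1^L M(r)\,\frac{dr}{r}\ \ge\ \frac{11}{24}\ln\frac1{\bar\phi}-\frac32 . \tag{3}
$$

**(ii)** At threshold, $\bar\phi\le CL^{-\alpha}$ for some $\alpha>0$. Hence

$$
\liminf_{L\to\infty}\frac1{\ln L}\int_1^L M(r)\,\frac{dr}{r}\ \ge\ \frac{11}{24}\,\alpha>0 . \tag{4}
$$

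If the cluster has fractal dimension $d_f$, one may take $\alpha=2-d_f$.

**(iii)** Above threshold, for large $L$, all $1<q\le2$, and all integers $1\le r\le cL^{1-\gamma/2}$,

$$
\sigma_q(r)\ \ge\ c\sqrt{q-1}\;r^{1-\gamma/2}. \tag{5}
$$

**(iv)** For Stokes flow in a rough channel built from the same field, $\sigma_2(r)\asymp r^{1-\gamma/2}$ whenever $C({\rm Pe}+{\rm Pe}^{-1})^{1/(1-\gamma)}\le r\le cL$.

Note that $M\le a^2+8\,{\rm Prob}(|Y|>ar)$ for any $a>0$. Equation (4) therefore says that, on a finite fraction of logarithmic scales, a finite fraction of the tracer misses its mean position by a finite fraction of the distance travelled.

We begin with two inequalities valid in each sample. They are elementary versions of the transport estimates of Ref. [9]. Let $K$ be the normalized Gaussian of variance $s^2$ per coordinate. Define the local porosity $n(z)=\int_\Omega K(z-x)\,dx$, summed over periodic images, so that $0\le n\le1$. Put $n'(z)=n(z-re_1)$. Since $X_t$ and $X_0$ are both uniform in $\Omega$,

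$$
n=V\langle K_1\rangle,\quad n'=V\langle K_2\rangle,\qquad K_1=K(z-X_t),\quad K_2=K(z-X_0-re_1), \tag{6}
$$

where the brackets include the sum over images. The centers of the two Gaussians are a distance $|Y|$ apart, so

$$
\int_{\mathbb R^2}(\sqrt{K_1}-\sqrt{K_2})^2dz=2\big(1-e^{-|Y|^2/8s^2}\big)\le\min(|Y|^2/4s^2,\,2).
$$

The Cauchy–Schwarz inequality gives $\sqrt{nn'}\ge V\langle\sqrt{K_1K_2}\rangle$. Integrating over the sample, we obtain

$$
\langle\min(|Y|^2/s^2,\,8)\rangle\ \ge\ \frac4V\int(\sqrt n-\sqrt{n'})^2\,dz. \tag{7}
$$

For $1\le q\le2$, set $T=(K_1-K_2)/(K_1+K_2)$. Hölder's inequality and $n+n'\le2$ give $|n-n'|^q\le2^{q-1}V\langle(K_1+K_2)|T|^q\rangle$. Now $(K_1+K_2)/2$ is a probability density, and $(K_1+K_2)T^2/2\le(\sqrt{K_1}-\sqrt{K_2})^2$. Jensen's inequality then gives $\int(K_1+K_2)|T|^q\,dz\le2(|Y|/2s)^q$, and so

$$
\langle|Y|^q\rangle\ \ge\ \frac{s^q}{V}\int|n-n'|^q\,dz. \tag{8}
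$$

The right-hand sides of Eqs. (7) and (8) depend only on the geometry.

To derive the sum rule we take $s=r$ and $\tau=s^2$. The probability density $\rho=n/V$ solves $\partial_\tau\rho=\frac12\nabla^2\rho$. Introduce

$$
H=\int\rho\ln(L^2\rho),\qquad I_j=\int\frac{(\partial_j\rho)^2}{\rho},\qquad J_{ij}=\int\rho\,(\partial_i\partial_j\ln\rho)^2,
$$

with $I=I_1+I_2$ and $J=\sum_{ij}J_{ij}$. The standard heat-flow identities [12] are $dH/d\tau=-I/2$ and $dI/d\tau=-J$. By convexity $I$ is at most its value for a single Gaussian, so $\tau I\le2$.

Let $g=\sqrt\rho$. Then $I_1=4\int(\partial_1g)^2$, and an integration by parts gives

$$
J_{11}=4\int(\partial_1^2g)^2+\frac43\int\frac{(\partial_1g)^4}{g^2}\ \ge\ 4\int(\partial_1^2g)^2 .
$$

We expand $g$ in Fourier modes and use $|1-e^{ix}|^2\ge x^2-x^4/12$. The right-hand side of Eq. (7) is then at least $\tau I_1-\tau^2J_{11}/12$. After averaging, the symmetry between the axes yields

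$$
2M(r)\ \ge\ \tau\bar I-\tau^2\bar J/12. \tag{9}
$$

Let $\Delta H=\bar H(\tau=1)-\bar H(\tau=L^2)$. Then $\int\bar I\,d\tau=2\Delta H$, and integration by parts gives $\int\tau\bar J\,d\tau\le2+2\Delta H$. Since $dr/r=d\tau/2\tau$,

$$
\int_1^LM(r)\,\frac{dr}r\ \ge\ \frac{11}{24}\Delta H-\frac1{24}. \tag{10}
$$

At $\tau=1$, a point drawn from $\rho$ is one of $V$ cell centers plus an independent offset of variance $13/12$ per coordinate. Its entropy is at most $\ln V+\ln(13\pi e/6)$, so $H\ge\ln(1/\phi)-2.92$. At $\tau=L^2$ the periodic Gaussian is less than $(1+10^{-7})/L^2$ everywhere, so $H<10^{-7}$. Finally, $\overline{\ln(1/\phi)}\ge\ln(1/\bar\phi)$. This proves (i).

We turn to (iii), using the bound $\theta\ge c$ that we establish below. The indicator $\chi(x)$ that cell $x$ lies in $\Omega$ is an increasing function of $\eta$. By Gaussian integration by parts, its orthogonal projection on the linear functionals of $\eta$ is $\sum_yw(y-x)\eta(y)$, where

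$$
w(y)=\mathbb E\big[\partial\chi(0)/\partial\eta(y)\big]\ge0 .
$$

The derivative is understood as a distribution. The weights $w$ are symmetric under exchange of the axes. We need two more facts about them.

First, $w(0)\ge c$. Given the other variables, $\eta(0)$ is Gaussian with variance between $\min S\ge c$ and 1. Its conditional mean has variance at most 1, so it exceeds $\sqrt{2/\theta}$ in modulus with probability at most $\theta/2$. The event that cell 0 would belong to $\Omega$ if it were open depends only on the other variables, and has probability at least $\theta$. With probability at least $\theta/2$, therefore, this event occurs and the conditional density of $\eta(0)$ at $-b$ is at least $c$.

Second, the transform $\hat w(k)=\sum_yw(y)e^{-ik\cdot y}$ obeys $\hat w(0)^2\le CL^\gamma$. Indeed, the projection of $\phi$ has variance $\hat w(0)^2S(0)/L^2$, which cannot exceed ${\rm Var}\,\phi\le1$.

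We now use a classical positivity argument of Wiener. Let $B$ be the set of wave vectors with $|k|\le1/2r$, so that $|B|\ge c(L/r)^2$. Any $k$ can be written as a difference of two elements of $B$ in at most $|B|$ ways. Hence

$$
\sum_{|k|\le1/r}|\hat w(k)|^2\ \ge\ \frac1{|B|}\sum_{y,y'}w(y)w(y')\Big|\sum_{k\in B}e^{ik\cdot(y-y')}\Big|^2\ \ge\ |B|\,w(0)^2 .
$$

For $r\le cL^{1-\gamma/2}$ the term $k=0$ is at most half of this bound, which leaves

$$
\sum_{0<|k|\le1/r}|\hat w(k)|^2\ \ge\ c\,(L/r)^2. \tag{11}
$$

Let $F$ be the integral of $n-n'$ over one cell. For integer $r$ we have $F=\sum_x\chi(x)[K_c(x)-K_c(x+re_1)]$, where $K_c$ is the periodic Gaussian averaged over two cells a distance $x$ apart. By Poisson summation, $\hat K_c(k)$ is a sum of nonnegative terms, and the first is at least $ce^{-k^2s^2/2}$ for $|k|\le1$. The linear projection $F_1$ of $F$ thus has variance

$$
v(s)=\frac4{L^2}\sum_k\sin^2\!\Big(\frac{k_1r}2\Big)\hat K_c^2\,|\hat w|^2S\ \ge\ \frac{cr^2}{L^2}\sum_{|k|\le1/r}k^2e^{-k^2s^2}|\hat w|^2S, \tag{12}
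$$

where symmetry allowed us to replace $k_1^2$ by $k^2/2$.

Since $F_1$ is Gaussian, its norm of order $q/(q-1)$ is at most $\sqrt{v/(q-1)}$. Hölder's inequality applied to $\mathbb E[FF_1]=v$ then gives $(\mathbb E|F|^q)^{2/q}\ge(q-1)v$. On the other hand, Eq. (8), translation invariance, and $\phi\le1$ give $\sigma_q^q\ge s^q\,\mathbb E|F|^q$. Therefore $\sigma_q^2\ge(q-1)s^2v(s)$ for every $s$.

We multiply this inequality by $(r/s)^{2-\gamma}ds/s$ and integrate over $s\ge r$. The left side becomes $\sigma_q^2/(2-\gamma)$. On the right, for each $k\neq0$, the range $1/|k|\le s\le2/|k|$ alone contributes a factor $c(r|k|)^{2-\gamma}$. This factor cancels the $k$ dependence of $S(k)\ge c|k|^{\gamma-2}$, so

$$
\sigma_q^2\ \ge\ c(q-1)\,\frac{r^{4-\gamma}}{L^2}\sum_{0<|k|\le1/r}|\hat w(k)|^2 .
$$

With Eq. (11), this is Eq. (5).

It remains to estimate $\theta$ in the two regimes. Reference [13] excludes a critical infinite cluster for faster decaying correlations, whereas we need a power-law bound for $\gamma<1$. Let $f(R,b)$ be the probability that a $2R\times R$ rectangle has no open lengthwise crossing at level $b$. Given $\varepsilon<1/2$, we show that there are $\varepsilon_2,\alpha>0$ such that the following holds for every $R_*\le L/6$.

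**(a)** If $f(R,b)<\varepsilon_2$ for some $R\le R_*$, then $\Pi>1-\varepsilon$ and $\theta\ge1/(4R_*^2)$.

**(b)** Otherwise, the origin is connected to distance $R_*$ with probability at most $CR_*^{-\alpha}$.

At threshold, case (a) cannot occur. Taking $R_*=L/6$ in (b) gives $\bar\phi=\theta/\Pi\le CL^{-\alpha}$, which proves (ii). Above threshold, the convergence of $\Gamma$ rules out (b) for a fixed large $R_*$ and all large $L$. Then (a) gives $\theta\ge c$, which completes (iii).

For (a) we use Muirhead's decoupling inequality [14]. Consider two decreasing events supported on sets between which all covariances are at most $\Gamma_0$ in modulus. Their joint probability at level $b+\delta$ is at most the product of their probabilities at level $b$, plus $C\Gamma_0/\delta^2$.

A $6R\times3R$ rectangle contains two $6R\times R$ strips a distance $R$ apart. Each strip is crossed if nine suitably placed $2R\times R$ rectangles are crossed. Thus

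$$
f(3R,b+\delta)\le81f(R,b)^2+CR^{-\gamma}\delta^{-2}. \tag{13}
$$

Take $R_j=3^jR$ and $\delta_j=AR^{-\gamma/2}3^{-j\gamma/4}$, whose sum is $A'R^{-\gamma/2}$. Choose $\varepsilon_1\le1/486$, and $A$ so large that $C/A^2\le\varepsilon_1/6$. Put $b_0=b-A'R^{-\gamma/2}$. If $f(R,b_0)\le\varepsilon_1$, induction on Eq. (13), raising the level by $\delta_j$ at step $j$, gives $f(R_j,b)\le\varepsilon_13^{-j\gamma/2}$ for all $R_j\le L/6$.

A bounded number of crossings at each scale links that scale to the next. A bounded number at the last scale closes loops around the sample in both directions. All these crossings occur with probability at least $1-C\varepsilon_1$, which exceeds $1-\varepsilon$ for small $\varepsilon_1$. In that event $\Omega$ exists and meets the first rectangle, so $\Pi>1-\varepsilon$ and $2R^2\theta\ge1/2$.

To pass from $b$ to $b_0$ we use a Cameron–Martin shift, as in Ref. [15]. Let $\zeta$ be the average of $\eta$ over the first rectangle. By Eq. (1), ${\rm Var}\,\zeta\le CR^{-\gamma}$, and ${\rm Cov}(\zeta,\eta(x))\ge cR^{-\gamma}$ for $x$ in the rectangle. Reweighting the ensemble by $\exp(-\lambda\zeta-\lambda^2{\rm Var}\,\zeta/2)$, with $\lambda=A'R^{\gamma/2}/c$, lowers the field there by at least $b-b_0$. The Cauchy–Schwarz inequality gives

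$$
f(R,b_0)\le e^{\lambda^2{\rm Var}\,\zeta/2}f(R,b)^{1/2}\le Cf(R,b)^{1/2}.
$$

This is at most $\varepsilon_1$ if $\varepsilon_2$ is small, and (a) follows.

For (b), note that increasing events are positively correlated because $\Gamma\ge0$ [16]. For any such model on $\mathbb Z^2$ with the lattice symmetries, Köhler-Schindler and Tassion [17] proved that the probability of crossing a $6m\times2m$ rectangle the long way is at least a universal increasing homeomorphism of $[0,1]$ applied to the probability of crossing it the short way. We apply this to the periodically extended medium, declaring a bond open when both of its cells are.

In case (b) the short crossing then fails with probability at least some $\varepsilon_3>0$ whenever $3m\le R_*$. A path across the annulus $m\le|x|_\infty\le3m$ crosses one of four such rectangles. The annulus is therefore blocked with probability at least $\varepsilon_3^4$.

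We take the disjoint annuli with $m_i=4^i$, of which there are of order $\ln R_*$. Suppose that for all vectors $a_i$ supported in the respective annuli,

$$
{\rm Var}\sum_ia_i\cdot\eta\ \le\ \Lambda\sum_i{\rm Var}(a_i\cdot\eta). \tag{14}
$$

The Gaussian Hölder inequality of Chen, Dafnis, and Paouris [18] then gives ${\rm Prob}(\bigcap_iE_i)\le\prod_i{\rm Prob}(E_i)^{1/\Lambda}$ for any events $E_i$ supported in these annuli. Taking $E_i$ to be the crossing of annulus $i$ yields (b), provided that $\Lambda$ is independent of $L$.

To verify Eq. (14), put $\|\omega\|^2=\omega\cdot\Gamma^{-1}\omega$. Comparing Fourier transforms with Eq. (1) shows that

$$
\|\omega\|^2\asymp\sum_{x\ne y}\frac{[\omega(x)-\omega(y)]^2}{|x-y|^{4-\gamma}}+L^{\gamma-2}\sum_x\omega(x)^2 .
$$

Let $0\le\psi_i\le1$ equal 1 on annulus $i$, vanish outside $m_i/2\le|x|_\infty\le6m_i$, and have slope at most $C/m_i$. Then $\sum_i\psi_i^2\le C$ and

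$$
\sum_i[\psi_i(x)-\psi_i(y)]^2\le C\min\big(1,\,|x-y|^2/(1+|y|)^2\big).
$$

Inserting these bounds and summing over $x$, we find

$$
\sum_i\|\psi_i\omega\|^2\ \le\ C\|\omega\|^2+C\sum_y(1+|y|)^{\gamma-2}\omega(y)^2\ \le\ \Lambda\|\omega\|^2. \tag{15}
$$

The last step is a Hardy inequality. It is equivalent to the boundedness of the matrix $(1+|x|)^{\gamma/2-1}\Gamma(x-y)(1+|y|)^{\gamma/2-1}$. That follows from Schur's test, since by Eq. (1) the matrix maps $(1+|y|)^{-1}$ to at most $C(1+|x|)^{-1}$.

Finally, for $a=\sum_ia_i$ we have $a\cdot\omega=\sum_ia_i\cdot(\psi_i\omega)$. The Cauchy–Schwarz inequality and Eq. (15) give $(a\cdot\omega)^2\le\Lambda\|\omega\|^2\sum_i{\rm Var}(a_i\cdot\eta)$. Choosing $\omega=\Gamma a$ proves Eq. (14), and with it (b).

Next we show that these correlations need not produce an exponent larger than that of Eq. (5). Take for $\Omega$ the periodic channel $0<x_2<h(x_1)$, where $h=2$ or $1$ according as the corresponding cell in one row of the medium is open or solid. Let $h_0$ be the mean aperture of the sample and $Q=Uh_0$ the flux, and fix ${\rm Pe}=U/D_m$. With $\Theta(x_1)=\int_0^{x_1}h$, define

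$$
Z=\Theta(X_{t,1})-\Theta(X_{0,1})-Qt,\qquad W=\int_{X_{0,1}}^{X_{0,1}+r}(h-h_0)\,dx_1 .
$$

Then $Z-W=\Theta(X_{t,1})-\Theta(X_{0,1}+r)$. Since $1\le h\le2$, it follows that $|Z-W|/2\le|Y_1|\le|Z-W|$, while $|Y_2|\le2$.

The Hermite expansion of $h$ shows that its covariance lies between $c\Gamma$ and $\Gamma$. Its integral over a length $r$ thus has variance $\asymp r^{2-\gamma}$, while ${\rm Var}(rh_0)\le Cr^2L^{-\gamma}$. The density of $X_{0,1}$ is uniform within a factor of 2, so $\overline{\langle W^2\rangle}\asymp r^{2-\gamma}$ for $1\le r\le cL$.

To bound $Z$, replace $\Theta$ by a smooth function $\tilde\Theta$ with bounded derivatives that agrees with $\Theta$ at the integers and is constant near them. Its normal derivative vanishes on every wall. By Itô's formula, $Z$ is the sum of a bounded term, a martingale of variance at most $CD_mt$, and the time integral of $G=u_1\tilde\Theta'+D_m\tilde\Theta''-Q$.

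For a stationary Markov process the mean square of this integral is at most $24t\|G\|_{-1}^2$ [19], where here $\|G\|_{-1}^2=\sup_\omega[2\langle G\omega\rangle-D_m\langle|\nabla\omega|^2\rangle]$. The same flux $Q$ crosses every section, so $G$ integrates to zero over each rectangular column of the channel. Poincaré's inequality in the columns then gives $\|G\|_{-1}^2\le C\langle G^2\rangle/D_m$, and hence

$$
\langle Z^2\rangle\le C\left[1+\frac r{\rm Pe}+r\,{\rm Pe}\,\frac{\langle u^2\rangle}{U^2}\right]. \tag{16}
$$

Stokes flow dissipates no more than a Poiseuille flow of the same flux confined to the lower row. With no slip at the bottom wall, this gives $\langle u^2\rangle\le CU^2$. Thus $W$ dominates $Z$ in the stated range of $r$, which proves (iv).

We can now compare with the Lévy picture. For $2<\mu<3$, a Lévy walk has $\sigma_2\sim r^{2-\mu/2}$, and $\sigma_q\sim r^{1/(\mu-1)}$ for $q<\mu-1$ [20]. The first law, with an amplitude independent of $L$, would keep the integral in Eq. (4) bounded. It is therefore excluded at threshold, as is every sublinear power law. Above threshold, $\mu=2.35$ gives the exponent $0.74$ for $q$ near 1, whereas Eq. (5) with $\gamma=0.4$ requires at least $0.8$.

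Nor does the medium contain the long tubes that such a walk needs. A tube of length $N$ requires $N$ consecutive open cells, whose probability we bound by a persistence estimate of a familiar type [21]. Write $\eta=\eta'+\sqrt{\min S}\,\xi$, with $\xi$ white noise independent of $\eta'$. On $N$ consecutive cells, the covariance matrix of $\eta'$ has norm at most $CN^{1-\gamma}$. Gaussian concentration gives $\sum\eta'^2\le4N$, except with probability $e^{-cN^\gamma}$. When this bound holds, at least half of the cells have $\eta'\le\sqrt8$, and each of them is independently solid with probability at least $c$. For $p$ bounded away from 1,

$$
{\rm Prob}(N\text{ given consecutive cells are open})\le Ce^{-cN^\gamma}. \tag{17}
$$

With probability tending to one, the longest tube in the sample is thus $O((\ln L)^{1/\gamma})$. For $L=64$ and $\gamma=0.4$ we have $(\ln L)^{1/\gamma}\approx35$, which suggests why no cutoff was seen in Ref. [3].

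The sum rule does not require correlations. For uncorrelated critical percolation, the accepted value $d_f=91/48$ makes the right-hand side of Eq. (4) equal to $55/1152$.

Our results have limits. In the plane they are lower bounds on the total spread, longitudinal plus transverse, and we have proved a matching upper bound only in the channel. They concern a uniformly released tracer obeying the convection–diffusion equation, so they do not determine the inlet first-passage exponent measured with the lattice rule of Ref. [3]. They are also asymptotic, and do not contradict fits over the range of a $64\times64$ lattice.

In summary, mass conservation alone forces anomalous dispersion in correlated percolation media, at every Péclet number and with no assumption on the velocity distribution. At threshold, the spread is at least comparable to the distance travelled on a finite fraction of scales, with a strength bounded below by the codimension of the cluster. Above threshold, the exponent $1-\gamma/2$ of weak-disorder theory is a rigorous lower bound for the true pore-scale flow.

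---

[1] P. G. Saffman, J. Fluid Mech. **6**, 321 (1959); M. Sahimi, Rev. Mod. Phys. **65**, 1393 (1993).

[2] P. G. de Gennes, J. Fluid Mech. **136**, 189 (1983); J. Koplik, S. Redner, and D. Wilkinson, Phys. Rev. A **37**, 2619 (1988).

[3] H. A. Makse, J. S. Andrade Jr., and H. E. Stanley, arXiv:cond-mat/9809427.

[4] Y. Lee *et al.*, arXiv:cond-mat/9903066; A. D. Araújo *et al.*, arXiv:cond-mat/0205420.

[5] D. L. Koch and J. F. Brady, Phys. Fluids **31**, 965 (1988); G. Dagan, Water Resour. Res. **30**, 3327 (1994); D. Bolster and M. Dentz, J. Fluid Mech. **695**, 366 (2012).

[6] T. Komorowski and L. Ryzhik, arXiv:nlin/0607056.

[7] S. Armstrong, A. Bou-Rabee, and T. Kuusi, arXiv:2601.22142.

[8] S. Alexander and P. Pincus, Phys. Rev. B **18**, 2011 (1978).

[9] G. Loeper, J. Math. Pures Appl. **86**, 68 (2006); G. Luise and G. Savaré, Discrete Contin. Dyn. Syst. S **14**, 273 (2021).

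[10] A. Gabrielli, Phys. Rev. E **70**, 066131 (2004); D. Dereudre, D. Flimmel, M. Huesmann, and T. Leblé, arXiv:2405.19881; L. Lotz and M. A. Klatt, arXiv:2605.22803.

[11] S. Prakash, S. Havlin, M. Schwartz, and H. E. Stanley, Phys. Rev. A **46**, R1724 (1992); H. A. Makse, S. Havlin, M. Schwartz, and H. E. Stanley, Phys. Rev. E **53**, 5445 (1996).

[12] A. J. Stam, Inf. Control **2**, 101 (1959); C. Villani, IEEE Trans. Inf. Theory **46**, 1695 (2000).

[13] R. Baldasso, arXiv:2607.13308.

[14] S. Muirhead, arXiv:2302.06309, Theorem 1.1.

[15] S. Muirhead and H. Vanneuville, arXiv:1806.11545.

[16] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[17] L. Köhler-Schindler and V. Tassion, arXiv:2011.04618, Theorem 1.

[18] W.-K. Chen, N. Dafnis, and G. Paouris, Adv. Math. **280**, 643 (2015), Theorem 1.

[19] T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, Berlin, 2012), Chap. 2.

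[20] V. Zaburdaev, S. Denisov, and J. Klafter, Rev. Mod. Phys. **87**, 483 (2015).

[21] G. F. Newell and M. Rosenblatt, Ann. Math. Stat. **33**, 1306 (1962).
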